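\documentclass[11pt]{amsart}

\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Middle tunnels by counting crossings]
{Middle tunnels by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The splitting construction of Cho and McCullough turns the middle tunnel of
a torus knot into a tunnel of a twisted band sum of two torus knots. We give
a short proof of their formulas for its slope. The slope of a cabling is the
Conway fraction of a tangle minus a signed count of crossings, and a single
count covers all four splittings as well as the cablings that produce the
torus knots. From this we recover the classification of coincident
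splittings and the invariants of the Goda-Hayashi-Ishihara tunnel.
\end{abstract}

\maketitle

\section*{Introduction}

A tunnel of a knot in $S^3$ is a $1$-handle that enlarges a neighborhood of
the knot to an unknotted genus-$2$ handlebody. S. Cho and D.
McCullough~\cite{CMtree} showed that each tunnel is built from the tunnel of
the trivial knot by a unique sequence of cabling constructions, and is
therefore determined by a list of rational slopes and a list of binary
digits. When the cablings are known, the digits can be read off at once. The
slopes take more work, because the position of slope zero depends on the way
the handlebody lies in~$S^3$.

The tunnels of torus knots were found by M. Boileau, M. Rost, and H.
Zieschang~\cite{BRZ} and by Y. Moriah~\cite{Moriah}, and their invariants
were computed in~\cite{CMtorus}. The middle tunnel of a torus knot is usually
regular, meaning that it does not come from a genus-$1$ $1$-bridge position.
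H. Goda and C. Hayashi~\cite{GH} gave a tunnel of a genus-$1$ $1$-bridge knot
other than a torus knot, which K. Ishihara~\cite{Ishihara} showed to be
regular as well. In~\cite{CMsplit}, Cho and McCullough placed this example in
a large family, obtained from torus knots by four splitting constructions.
Their main result gives the slopes of these constructions
\cite[Proposition~7.1]{CMsplit}. With it they decide when two splittings
coincide \cite[Theorem~7.2]{CMsplit} and find the invariants of the
Goda-Hayashi-Ishihara tunnel \cite[Theorem~8.1]{CMsplit}. Their method, used
again in~\cite{CMiterated}, moves the handlebody onto two torus levels and
then traces lifts of arcs in a covering space, once for the splitting disk
and once for the tunnel. The slopes of the earlier cablings come from two
further calculations in~\cite{CMtorus}.

In this paper we prove all three results, replacing those four calculations
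by one count of crossings. The idea is that a splitting is a local operation.
Take curves of classes $(a_1,a_2)$ and $(b_1,b_2)$ that meet once in the
standard torus, and replace their common point by a rational tangle. The
tangle $0$ gives a torus knot, and the tangles $\pm1+1/n$ give the
splittings. In the usual picture of a once-holed torus, the two curves cross
each other $a_1b_2+a_2b_1$ times away from the common point, and we will see
that for every tangle
\[
\text{slope}\;=\;\text{Conway fraction}\;+\;a_1b_2+a_2b_1\ .
\]
This also explains why the expression $a_1b_2+a_2b_1$, which was found
in~\cite{CMtorus} by comparing the answers in two cases, should appear.

The fraction of a tangle is due to J. H. Conway~\cite{Conway}, and the
description of half-twists by shears is classical. Cablings are described by
rational tangles throughout the work of Cho and McCullough, see
especially~\cite{CMsemisimple}. The closest antecedents of our
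Proposition~\ref{prop:general} are Propositions~5.1 and~6.1
of~\cite{CMsplit}, which amount to its cases $t=0$ and $t=1/n$. What we add
is the use of one diagram, centered at the common point of the two curves, in
which all of the disks can be seen together.

Section~\ref{sec:cablings} states what we use from the general theory. The
slope formulas need only the definition of slope, while their two
applications also use the classification theorem of~\cite{CMtree}.
Sections~\ref{sec:torus} and~\ref{sec:splitting} describe the middle tunnels
and their splittings. The slopes are found in Sections~\ref{sec:general}
and~\ref{sec:slopes}, and Section~\ref{sec:GHI} treats the
Goda-Hayashi-Ishihara tunnel.

\section{Slopes and cablings}
\label{sec:cablings}

The material in this section is from~\cite{CMtree}, and is summarized in
\cite[Sections~2--4]{CMtorus}. Let $H\subset S^3$ be an unknotted genus-$2$
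handlebody. A \textit{tunnel} is a nonseparating disk $D\subset H$, up to
orientation-preserving homeomorphism of $(S^3,H)$. Its knot $K_D$ is the core
of the solid torus obtained by cutting $H$ along $D$, and $D$ is
\textit{primitive} when $K_D$ is trivial. A \textit{pair} or a
\textit{triple} consists of two or three disjoint, nonparallel, nonseparating
disks.

Cutting $H$ along a pair leaves a ball $B$ with four scars, which we treat as
marked points of $\partial B$. A \textit{slope disk} for the pair is a disk
in $B$ with two marked points on each side. Its \textit{tangle} consists of
an unknotted arc on each side joining those two points. Closing the tangle
with the cores of the two $1$-handles of $H$ gives the core of $H$ cut along
the slope disk. This is a two-component link when the disk separates $H$,
and a knot otherwise.

Let $P$ be the pillowcase made by gluing two unit squares, the front and the
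back, along their boundaries. Folding the plane along the lines of the
integer grid gives a map $\R^2\to P$, branched over the corners, that takes
$[0,1]^2$ to the front and orients $P$. A \textit{marking} of $B$ is an
orientation-preserving homeomorphism $P\to\partial B$ taking the corners to
the marked points. Given a marking, the boundary of a slope disk is isotopic
to the image of a straight line, and the slope of that line identifies the
set of slope disks with $\Q\cup\{\infty\}$.

For a nonseparating slope disk $D$, let $D^0$ be the unique separating slope
disk that meets $D$ in one arc and whose link has linking number $0$. The
\textit{slope in $(D,D^0)$-coordinates} is the number assigned by a marking
that gives $D$ the value $\infty$ and $D^0$ the value~$0$.

A \textit{cabling} replaces one disk $D$ of a triple by a different
nonseparating slope disk for the remaining pair. Its slope is that of the new
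disk in $(D,D^0)$-coordinates. A \textit{cabling sequence} starts with a
triple of primitive disks and creates disks $\tau_0,\ldots,\tau_k$ by
successive cablings, where $\tau_0$ is not primitive and the cabling that
creates $\tau_i$ keeps $\tau_{i-1}$. For $i\geq1$, the slope invariant $m_i$
is the slope of that cabling, while $m_0\in\Q/\Z$ is the class of the
reciprocal of the first slope. For $i\geq 2$, the binary invariant $s_i$ is
$1$ if the cabling also keeps $\tau_{i-2}$, and $0$ if it does not. When
$k=0$ the tunnel is \textit{simple.}

The \textit{depth} of a tunnel is the least number of steps needed to reach
it from a primitive disk, where each step passes to a disjoint nonseparating
disk. The regular tunnels are those of depth at least~$2$.

\begin{theorem}[Cho and McCullough~\cite{CMtree}]\label{thm:tree}
Every nonprimitive tunnel is the last disk $\tau_k$ of a cabling sequence. It
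determines the tunnels $\tau_0,\ldots,\tau_{k-1}$ and the invariants
$m_0,\ldots,m_k$ and $s_2,\ldots,s_k$, and it is determined by these
invariants. It is regular exactly when some $s_i$ equals~$1$.
\end{theorem}

\section{Torus knots in a once-holed torus}
\label{sec:torus}

Draw two overlapping oriented circles $\ell$ and $m$ as in
Figure~\ref{fig:torus}. They meet at one point, where $(\ell,m)$ is a
positive frame for the page, and at the other double point $\ell$ passes over
$m$ in a negative crossing. Widening the circles to flat bands gives the
usual picture of a surface $F$ that is a standard torus $T\subset S^3$ with
an open disk removed. The side facing the reader is the upper side. We write
homology classes in the basis $\{\ell,m\}$, and for a primitive class $x$ we
write $T_x$ for the torus knot that represents it.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick]
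\draw (-0.6,0) circle (1);
\draw (0.6,0) ++(-117:1) arc (-117:223:1);
\fill (0,0.8) circle (2.2pt);
\draw[->] (-1.6,0.03) -- (-1.6,-0.03);
\draw[->] (1.6,-0.03) -- (1.6,0.03);
\node at (-1.9,0) {$\ell$};
\node at (1.97,0) {$m$};
\end{tikzpicture}
\caption{The cores of the two bands of $F$.}
\label{fig:torus}
\end{center}
\end{figure}

These orientations agree with~\cite{CMsplit}. If $\lk$ is the usual linking
number and $+$ indicates a push upward, the figure gives $\lk(m^+,\ell)=-1$
and $\lk(\ell^+,m)=0$. The linking number in \cite[Section~5]{CMsplit} is
$\Lk=-\lk$, since a right-handed full twist of parallel strands lowers it by
$1$, and its values on these two links are $1$ and~$0$.

From now on $H=F\times I$. It is unknotted, as its complement consists of two
solid tori joined by a $1$-handle. A simple closed curve of primitive class
$x$ in $F$ misses a unique essential arc. The product of that arc with $I$ is
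a disk $D_x=D_{-x}$ whose knot is $T_x$. This is the \textit{middle tunnel}
of $T_x$. For any basis $u$, $v$ of $H_1(T)$, the disks $D_u$, $D_v$, and
$D_{u+v}$ form a triple.

Let $x=(x_1,x_2)$ be primitive, with $x_1>0$ and $x_2\neq0$. Start with
$u=(1,0)$ and $v=(0,\pm1)$, using the sign of $x_2$. By the Euclidean
algorithm, there is a unique sequence of the moves
\[
U\colon (u,v)\mapsto(u+v,v)\ ,\qquad L\colon (u,v)\mapsto(u,u+v)
\]
that ends with $u+v=x$. For the final basis we use the notation
of~\cite{CMsplit}:
\[
u=(p,q),\quad v=(r,s),\qquad \rho=D_u,\quad \lambda=D_v,\quad \tau=D_{u+v}\ .
\]
A move that ends at a basis $(u,v)$ is the cabling that keeps $\{D_u,D_v\}$
and replaces $D_{u-v}$ by $D_{u+v}$. Each move keeps the disk created by the
one before. So when $T_x$ is nontrivial, the moves from the first nontrivial
knot onward form the cabling sequence of~$\tau$.

\section{Splitting at a crossing}
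\label{sec:splitting}

Let $a=(a_1,a_2)$ and $b=(b_1,b_2)$ be any basis of $H_1(T)$, represented by
oriented curves in $F$ that meet transversely in one point. Then $H$ is a
regular neighborhood of $a\cup b$. It consists of a ball $B$ around the
common point and two $1$-handles, whose cocores are $D_a$ and~$D_b$.

The double point can be resolved in four ways, and each resolution is the
tangle of a slope disk for $\{D_a,D_b\}$. The two smoothings produce curves
in $F$ of classes $a+b$ and $\pm(a-b)$, so their disks are $D_{a+b}$ and
$D_{a-b}$. The two crossings produce links. Let $\sigma$ be the disk of the
crossing in which $a$ passes over $b$. It is the cocore of a vertical
$1$-handle joining a neighborhood of $T_a$ on an upper torus level to a
neighborhood of $T_b$ on a lower one.

A \textit{half-twist along $\sigma$} is the homeomorphism of $B$ that turns
one side of $\sigma$ through half a revolution, exchanging its two marked
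points. It is right-handed if it turns two parallel arcs through $\sigma$
into a right-handed double helix. For $n\neq0$, let $\gamma_n(a,b)$ be the
image of $D_{a-b}$ under the $n$th power of the right-handed half-twist. It
is nonseparating in $H$, because the exchanged points are the two ends of one
$1$-handle. Its knot is the band sum of the upper $T_a$ and the lower $T_b$
along a vertical band with $n$ half-twists.

The four \textit{splittings} of $T_{p+r,q+s}$ defined
in~\cite[Section~3]{CMsplit} replace $D_{a-b}$ by $\gamma_n(a,b)$, for the
following choices of the upper knot $a$ and the lower knot~$b$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
\text{splitting} & a & b & D_{a-b}\\ \hline
\text{drop-}\lambda & (p+r,q+s) & (r,s) & \rho\\
\text{lift-}\lambda & (r,s) & (p+r,q+s) & \rho\\
\text{drop-}\rho & (p+r,q+s) & (p,q) & \lambda\\
\text{lift-}\rho & (p,q) & (p+r,q+s) & \lambda
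\end{array}
\]
In each case, the drop or lift disk drawn in~\cite{CMsplit} is our $\sigma$.
Indeed, both are separating slope disks that meet $D_{a-b}$ in one arc and
have the link $a^+\cup b$, and such disks are distinguished by their linking
numbers, as the proof of Proposition~\ref{prop:general} will show.

\section{The slope calculation in a diagram}
\label{sec:general}

Suppose that a genus-$2$ handlebody is drawn as a pillow $B$, lying over a
square in the page, together with two thin $1$-handles. The handles may be
knotted and linked in any way outside the square, and each runs from a
right-hand corner to a left-hand corner. Mark $B$ in the evident way, with
the front of $P$ facing the reader, and let $E_t$ be the slope disk that this
marking labels by $t$. The number $t$ is the Conway fraction of its tangle,
and Figure~\ref{fig:tangles} shows the four simplest cases. The disk
$E_\infty$ is nonseparating, since the handles join its two sides.

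\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\foreach \x in {0,2,4,6} {\draw[dotted] (\x,0) rectangle +(1,1);}
\draw[thick] (0,0) to[out=45,in=-45] (0,1);
\draw[thick] (1,0) to[out=135,in=-135] (1,1);
\draw[thick] (2,0) to[out=45,in=135] (3,0);
\draw[thick] (2,1) to[out=-45,in=-135] (3,1);
\draw[thick] (4,0)--(5,1) (4,1)--(4.4,0.6) (4.6,0.4)--(5,0);
\draw[thick] (6,1)--(7,0) (6,0)--(6.4,0.4) (6.6,0.6)--(7,1);
\node at (0.5,-0.35) {$E_\infty$};
\node at (2.5,-0.35) {$E_0$};
\node at (4.5,-0.35) {$E_1$};
\node at (6.5,-0.35) {$E_{-1}$};
\end{tikzpicture}
\caption{The tangles of four slope disks.}
\label{fig:tangles}
\end{center}
\end{figure}

The shears
\[
g(x,y)=(x+y,y)\qquad\text{and}\qquad h(x,y)=(x,x+y)
\]
descend to $P$ and extend over $B$. The first fixes the bottom edge of $P$
and slides the horizontal circle at height $y$, which has length $2$, a
distance $y$ along itself, moving to the right on the front. So $g$ is the
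right-handed half-twist along $E_0$. (Fixing the top edge instead changes the
shear by a translation, which does not affect slopes.) In the same way, $h$
is a half-twist along $E_\infty$. Their actions on directions in the plane
give
\begin{equation}\label{eq:shears}
g^n(E_\infty)=E_{1/n}\qquad\text{and}\qquad h^k(E_t)=E_{t+k}\ .
\end{equation}

\begin{proposition}\label{prop:general}
Orient each handle from its right-hand corner to its left-hand corner, and
let $w$ be the sum of the signs of the crossings of one handle with the
other. If $D=E_\infty$, then $E_t$ has slope $t-w$ in $(D,D^0)$-coordinates.
\end{proposition}

\begin{proof}
The slope disks that meet $D$ in one arc are the $E_k=h^k(E_0)$ with
$k\in\Z$. The tangle of $E_k$ is a row of $|k|$ crossings. With both strands
running from left to right, their signs add up to $-k$. The closure of this
tangle has two components for all $k$ of one parity, and then its linking
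number is $(w-k)/2$. That parity must therefore be the parity of $w$, and
$D^0=E_w$. Composing the marking with $h^w$ gives a marking in which $D$,
$D^0$, and $E_t$ have the values $\infty$, $0$, and~$t-w$.
\end{proof}

\section{Slopes of the splittings}
\label{sec:slopes}

We can now prove the main result. The torus knot need not be normalized or
nontrivial.

\begin{theorem}\label{thm:main}
Let $a$, $b$ be a basis of $H_1(T)$ and put $D=D_{a-b}$. In
$(D,D^0)$-coordinates, $D_{a+b}$ has slope $a_1b_2+a_2b_1$, and
$\gamma_n(a,b)$ has slope $2a_2b_1+1/n$. In particular, the splittings of
$T_{p+r,q+s}$ have the following slopes:
\begin{enumerate}
\item[(a)] $2r(q+s)+1/n$ for drop-$\lambda$,
\item[(b)] $2s(p+r)+1/n$ for lift-$\lambda$,
\item[(c)] $2p(q+s)+1/n$ for drop-$\rho$,
\item[(d)] $2q(p+r)+1/n$ for lift-$\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Draw $a$ and $b$ in our picture of $F$, so that they run parallel to the
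cores of the bands where the bands overlap, and meet somewhere else. After
turning the page, we may assume that near their common point they run from
left to right along the diagonals of a small square. This is a diagram of $H$
as in Section~\ref{sec:general}, with $D=E_\infty$ and $D_{a+b}=E_0$.

All crossings of the handles occur where the $\ell$-band passes over the
$m$-band. Counted with signs, $a$ runs $a_1$ times along the first band and
$a_2$ times along the second, and similarly for $b$. The crossing of $\ell$
over $m$ is negative, so $w=-(a_1b_2+a_2b_1)$. By
Proposition~\ref{prop:general},
\begin{equation}\label{eq:slope}
E_t\ \text{ has slope }\ t+a_1b_2+a_2b_1\ .
\end{equation}
Taking $t=0$ gives the slope of $D_{a+b}$.

Put $\epsilon=a_2b_1-a_1b_2=\pm1$. The curve $a$ is the rising diagonal of
the square exactly when $(a,b)$ is a negative frame, that is, when
$\epsilon=1$. Hence $\sigma=E_\epsilon=h^\epsilon(E_0)$, and the right-handed
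half-twist along $\sigma$ is $h^\epsilon gh^{-\epsilon}$.
By~\eqref{eq:shears},
\[
\gamma_n(a,b)=h^\epsilon g^nh^{-\epsilon}(E_\infty)=E_{\epsilon+1/n}\ ,
\]
and by~\eqref{eq:slope} its slope is $2a_2b_1+1/n$. The table in
Section~\ref{sec:splitting} now gives (a) through~(d).
\end{proof}

The theorem also shows that a move $U$ or $L$ ending at $u=(p,q)$, $v=(r,s)$
has slope $ps+qr$, which is the formula of~\cite{CMtorus}. So it gives every
slope in the cabling sequence of a tunnel obtained by splitting.

Next we obtain \cite[Theorem~7.2]{CMsplit}, together with its converse. A
nontrivial torus knot $T_{p+r,q+s}$ is \textit{normalized} when
$p+r>q+s\geq2$.

\begin{theorem}\label{thm:coincidences}
Two distinct splittings of nontrivial normalized torus knots give the same
tunnel if and only if they are performed on the same knot $T_{p+r,q+s}$ and
are one of the following pairs.
\begin{enumerate}
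\item[(a)] Drop-$\lambda$ with $n=1$ and lift-$\lambda$ with $n=-1$. These
give the middle tunnel of $T_{p+2r,q+2s}$.
\item[(b)] Lift-$\rho$ with $n=1$ and drop-$\rho$ with $n=-1$. These give the
middle tunnel of $T_{2p+r,2q+s}$.
\item[(c)] When the knot is $T_{2r+1,2}$,
\begin{enumerate}
\item[(i)] lift-$\lambda$ and lift-$\rho$ with equal values of $n$,
\item[(ii)] lift-$\lambda$ with $n=1$ and drop-$\rho$ with $n=-1$, or
\item[(iii)] drop-$\lambda$ with $n=1$ and lift-$\rho$ with $n=-1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
A splitting keeps $\tau$, so it extends the cabling sequence of $\tau$ by one
step. By Theorem~\ref{thm:tree}, the new tunnel determines $\tau$, and hence
the normalized knot. Moreover, two splittings of $\tau$ give the same tunnel
exactly when their slopes are equal and, unless $\tau$ is simple, their last
binary invariants are equal. The latter condition says that they replace the
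same disk.

Each slope has the form $c+1/n$ with $c$ the even integer given in
Theorem~\ref{thm:main}. For even integers $c\leq c'$, the equation
$c+1/n=c'+1/n'$ holds exactly when
\begin{equation}\label{eq:equal}
c'=c\ \text{ and }\ n'=n,\qquad\text{or}\qquad
c'=c+2,\ \ n=1,\ \text{ and }\ n'=-1\ .
\end{equation}
Since $ps-qr=1$, the value of $c$ increases by $2$ from drop-$\lambda$ to
lift-$\lambda$, and from lift-$\rho$ to drop-$\rho$. For splittings that
replace the same disk, \eqref{eq:equal} thus gives the pairs in (a) and~(b).
The common slope is the average of $2a_2b_1$ and $2a_1b_2$, so the common
disk is~$D_{a+b}$.

Splittings that replace different disks can agree only when $\tau$ is simple.
For a normalized knot, the moves of Section~\ref{sec:torus} begin with $L$,
and the first $U$ produces the first nontrivial knot. So $\tau$ is simple
exactly when $u=(r+1,1)$ and $v=(r,1)$, that is, when the knot is
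$T_{2r+1,2}$. Then $c$ is $4r$ for drop-$\lambda$, $4r+2$ for both lifts, and
$4r+4$ for drop-$\rho$, and \eqref{eq:equal} gives the pairs in~(c).
\end{proof}

\section{The Goda-Hayashi-Ishihara example}
\label{sec:GHI}

The Goda-Hayashi-Ishihara knot is the band sum of $T_{2,-3}$ on an upper
level and $T_{3,-4}$ on a lower level, along a vertical band with one
left-handed half-twist, and its tunnel arc crosses the band
\cite[Section~4]{CMsplit}. In our notation the tunnel is $\gamma_{-1}(a,b)$
with $a=(2,-3)$ and $b=(3,-4)$. Here $\epsilon=-1$, so the knot is obtained
from $a\cup b$ by replacing the double point with the clasp of
fraction~$-2$.

The moves $U$, $L$, $L$ take the basis $(1,0)$, $(0,-1)$ through the
following stages, with slopes given by Theorem~\ref{thm:main}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
\text{move} & u & v & \text{new disk} & ps+qr\\ \hline
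U & (1,-1) & (0,-1) & D_{(1,-2)} & -1\\
L & (1,-1) & (1,-2) & \tau_0=D_{(2,-3)} & -3\\
L & (1,-1) & (2,-3) & \tau_1=D_{(3,-4)} & -5
\end{array}
\]
After the first move all three disks are still primitive, so the cabling
sequence begins with the second. This gives $m_0=[-1/3]=[2/3]$ and $m_1=-5$.
The disk $\gamma_n(a,b)$ is now produced by a lift-$\lambda$ splitting, of
slope $2(-3)(3)+1/n$. That splitting keeps $D_a=\tau_0$ and $D_b=\tau_1$, so
$s_2=1$ and the tunnel is regular. It is disjoint from $\tau_0$, which is
disjoint from a primitive disk, so its depth is exactly~$2$. We have proved
the following.

\begin{theorem}\label{thm:GHI}
For every $n\neq0$, the tunnel $\gamma_n((2,-3),(3,-4))$ has slope invariants
$[2/3]$, $-5$, $-18+1/n$ and binary invariant $s_2=1$, and is regular of
depth~$2$. In particular, the slope invariants of the Goda-Hayashi-Ishihara
tunnel are $[2/3]$, $-5$, $-19$.
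\end{theorem}

\end{document}
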